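# Exact bounds on the scaling exponents of conserved restricted solid-on-solid growth in one dimension

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-dimensional conserved restricted solid-on-solid (CRSOS) model is the main numerical support for a two-loop correction in the Villain-Lai-Das Sarma (VLDS) class. It is usually described as a self-affine surface with roughness exponent $\alpha$ between 0.94 and 0.98. We prove that this description cannot hold asymptotically, for any maximum step height. If the $q$-th moment of height differences at distance $r$ is bounded by a constant times $r^{qa}$, with $q\ge2$ and uniformly in the lattice length $L$, then $a\ge q/(q+1)$. A self-affine CRSOS surface must therefore have the one-loop value $\alpha=1$. We also prove that the steady state mean-square diffusion length diverges at least as $\sqrt{\ln L}$, and at least as $L^{1-\alpha}$ if $\alpha<1$. Unless it diverges as a power, the one-loop exponents $\alpha=1$, $\beta=1/3$ and $z=3$ are exact. Without any hypothesis on local scaling, $1/2\le\alpha\le1$ and $1/4\le\beta\le1/2$.

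## I. Introduction

Growth dominated by surface diffusion is described on large scales by the VLDS equation [1,2]

$$\partial_t h=-\nu_4\nabla^4h+\lambda_4\nabla^2(\nabla h)^2+\eta, \tag{1}$$

where $\eta$ is a nonconserved white noise. The interface width $\xi$ grows as $t^\beta$ and saturates at a value of order $L^\alpha$, and the dynamical exponent is $z=\alpha/\beta$. In substrate dimension $d=1$, one-loop renormalization predicts $\alpha=1$ and $z=3$. Janssen's two-loop calculation [3] lowers these values to $\alpha\approx0.969$ and $z\approx2.94$.

The standard test of this correction is the CRSOS model [4,5], which was connected to Eq. (1) by a coarse-graining of its master equation [6,7]. Aarão Reis [8] estimated $\alpha=0.94\pm0.02$ and $z=2.88\pm0.04$ from lattices with $L\le1024$. Carrasco and Oliveira [9] reached $L=2^{17}$ and found effective growth exponents slightly below the two-loop value. Later studies concluded that anomalous scaling in this model is transient [10,11], in line with the argument of Ref. [12]. Luis *et al.* [11] reported local roughness exponents $0.966(2)$ and $0.983(1)$, depending on the detrending method.

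The resulting picture is a self-affine surface with $\alpha<1$, produced by short-range diffusion. In terms of the moments

$$G_q(r)=\langle|h_r-h_0|^q\rangle, \tag{2}$$

self-affinity means that there is neither anomalous scaling nor multiscaling [13]. In particular it requires

$$G_q(r)\le B_q\,r^{q\alpha}\quad\text{for all }q\ge2,\ r\ge1\text{ and }L. \tag{3}$$

Here we show that Eq. (3) forces $\alpha=1$. The main result is the steady state inequality

$$\xi\,\Big[1+\max_{r\ge1}\,r^{1-q}G_q(r)\Big]\ge\frac{c\,L}{(\ln L)^{3q+2}}\qquad(q\ge1). \tag{4}$$

It is derived from the microscopic rules, with no closure, continuum limit or scaling ansatz. We know of no earlier rigorous bounds on the exponents of this model beyond those that follow at once from the step restriction.

Several earlier ideas are related to ours. Exponent inequalities were obtained from balance equations by Rost and Krug [14] and from response functions by Katzav and Schwartz [15]. Our lower bound on the width is a rigorous form of the comparison between deposition noise and transport that underlies hyperscaling [16]. Writing random-walk transport as a lattice Laplacian is the odometer method of aggregation theory [17]. Park, Park and Kim [7] argued heuristically that the relevant hopping range is set by the size of the mountains on the surface, and Sec. IV proves a bound in that spirit. Bhattacharjee, Das Sarma and Kotlyar [18] pointed out that $d=1$ is special, because higher powers of the slope become marginal.

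Section II defines the models and gives an exact form of their growth rates. Section III bounds the width in terms of the diffusion length, and Sec. IV bounds the diffusion length in terms of the heights. Section V draws the consequences for the exponents, and Sec. VI summarizes them.

## II. Models and averaging procedure

Integer heights $h_x$ are defined on a ring of $L$ columns and extended periodically to $\mathbb Z$. The steps $u_x=h_{x+1}-h_x$ obey $|u_x|\le N$, where $N=\Delta H_{max}\ge1$ is fixed. The surface is initially flat, and each column receives particles at unit rate.

A column is *blocked* if a neighbor is lower by $N$, and *open* otherwise. A lowest column is always open. A particle that lands on an open column stays there. Otherwise it moves instantly to an open column by one of two rules:

- it chooses the nearest one, with ties broken evenly [4];
- it performs a simple random walk until it first meets one [8].

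We call the interval between consecutive open columns a *gap*. At position $j=0,\dots,g$ in a gap of length $g$, define

$$\mu_x=\tfrac12\,j(g-j). \tag{5}$$

Thus $\mu$ is nonnegative and vanishes on open columns. We write $\nabla^2f_x=f_{x+1}-2f_x+f_{x-1}$.

**Lemma 1.** *Under either rule, column $x$ grows at the rate*

$$\rho_x=1+\nabla^2\mu_x. \tag{6}$$

*At a blocked column, $\nabla^2h_x\le0$. A gap of length $g$ contains a facet, that is, a run of $k\ge(g-1)/2$ consecutive steps all equal to $N$ or all equal to $-N$.*

*Proof.* Both rules are symmetric under reflection of a gap, so each end receives half of the flux $g-1$ that falls inside it. An open column between gaps $g$ and $g'$ therefore grows at the rate $1+(g-1)/2+(g'-1)/2$. This equals $1+\nabla^2\mu_x$. At a blocked column $\nabla^2\mu_x=-1$, and both sides of Eq. (6) vanish.

A blocked column has $u_{x-1}=N$ or $u_x=-N$. In either case $u_x-u_{x-1}\le0$. Reading a gap from the left, once a step differs from $N$, every later step in that gap must equal $-N$. Hence a gap consists of a run of steps $N$, one further step, and a run of steps $-N$. ∎

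The two rules thus define the same process in $d=1$. Let $\mathcal L$ be its generator: $\mathcal Lf$ is the sum over $x$ of $\rho_x$ times the change in $f$ when $h_x\to h_x+1$. Equation (6) will be used in the form

$$\sum_x\rho_xf_x=\sum_xf_x+\sum_x\mu_x\nabla^2f_x. \tag{7}$$

Brackets $\langle\cdot\rangle$ denote an average over realizations and over the time interval $[0,t]$, with $1\le t\le\infty$. This time average does not change a power law in $t$. The steps form a finite Markov chain, so the limit $t=\infty$ exists, and it is the steady state. All averages are translation invariant. For a function $f$ of the steps,

$$\langle\mathcal Lf\rangle=\big[\mathbb E f(\text{time }t)-f(\text{flat})\big]/t, \tag{8}$$

which vanishes for $t=\infty$. With $\bar h$ the spatial mean, we set

$$\xi^2=\langle(h_0-\bar h)^2\rangle,\qquad m=\langle\mu_0\rangle,\qquad M=1+m.$$

The quantity $m$ measures the diffusion length. A random walker started at position $j$ in a gap has mean-square displacement $j(g-j)$, so the average over incident particles is exactly $2m$. Under the nearest-column rule this average lies between $m$ and $2m$.

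The sum of $\mu$ over a gap is $(g^3-g)/12\le\frac23k(k+1)(k+2)$. We compare it with two properties of the facet. First, the sum of $(h_x-\bar h)^2$ over the facet is at least $k(k+1)(k+2)/12$, and each column belongs to at most two of the chosen facets. Second, the facet contains $k+1-r$ intervals of length $r$, and $\sum_{r=1}^k r(k+1-r)=k(k+1)(k+2)/6$. These give, respectively,

$$m\le16\,\xi^2,\qquad m\le4\sum_{r\ge1}r\,{\rm Prob}\big(|h_r-h_0|\ge Nr\big). \tag{9}$$

Below, $c$ and $C$ are positive constants that depend only on $N$ and, where it appears, on $q$. They may change from line to line. The length $L$ exceeds a threshold that depends only on $N$.

## III. Interface width and diffusion length

We first show that the deposition noise must roughen the surface unless $m$ is large. Let $\Lambda_n(x)=\max(1-|x|/n,0)$ and

$$\psi_n(x)=\Lambda_n(x)-\tfrac12\Lambda_n(x-2n)-\tfrac12\Lambda_n(x+2n),\qquad Y_n=\sum_x\psi_n(x)h_x.$$

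**Lemma 2.** *If $6n\le L$, $n^2\ge200M$ and $nt\ge25$, then*

$$nG_1(2n)\ge\langle|Y_n|\rangle\ge\min\Big\{\frac{\sqrt{nt}}{10},\frac{n^2}{400M}\Big\}. \tag{10}$$

*Proof.* The first inequality follows from $\sum_x\Lambda_n(x)=n$. For the second, note that

$$\sum\psi_n=0,\qquad|\psi_n|\le1,\qquad\sum\psi_n^2\ge n,\qquad\sum|\nabla^2\psi_n|\le8/n.$$

Put $b=\max\{5/\sqrt{nt},\,200M/n^2\}\le1$, $\phi=b\psi_n$ and $X=bY_n$. Since $\sum\phi=0$, $X$ depends only on the steps. By Eq. (7),

$$\mathcal Le^{iX}=e^{iX}\Big[\sum_x(e^{i\phi_x}-1)+\sum_x\mu_x\nabla^2e^{i\phi_x}\Big]. \tag{11}$$

The first sum is not random, and its modulus is at least $\sum(1-\cos\phi_x)\ge b^2n/3$. For the second sum, Taylor's formula and a summation by parts give

$$\sum|\nabla^2e^{i\phi}|\le\sum|\nabla^2\phi|+\sum(\phi_{x+1}-\phi_x)^2\le2\sum|\nabla^2\phi|\le16b/n.$$

By Eq. (8), the average of Eq. (11) has modulus at most $2/t$. Therefore

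$$|\langle e^{iX}\rangle|\le\frac6{tb^2n}+\frac{48m}{bn^2}<\frac12.$$

It follows that $\langle|X|\rangle\ge\langle1-\cos X\rangle\ge1/2$, which is Eq. (10). ∎

**Theorem 1.** *For $1\le t\le\infty$,*

$$c\min\Big\{\frac LM,\Big(\frac tM\Big)^{1/3}\Big\}\le\xi\le C\min\big\{L,\,(Mt)^{1/3},\,t^{1/2}\big\}. \tag{12}$$

*Proof.* For the lower bound, let $n$ be the smaller of $\lfloor L/6\rfloor$ and $\lceil25(M^2t)^{1/3}\rceil$. If $n^2\ge200M$, apply Lemma 2 and $G_1\le2\xi$. Otherwise $n=\lfloor L/6\rfloor$ and $m\ge cL^2$, so Eq. (9) gives the stronger bound $\xi\ge cL$.

The bound $\xi\le NL/2$ follows from the step restriction. Next, Eq. (7) and Lemma 1 give

$$\mathcal L\sum_x(h_x-\bar h)^2=L-1+2\sum_x\mu_x\nabla^2h_x\le L,$$

so $\xi^2\le t$.

For the remaining bound, take $n=\lceil(Mt)^{1/3}\rceil$. We may assume $2n\le L$, since otherwise $\xi\le NL/2$ suffices. Define

$$X_y=\sum_x\phi_{x-y}h_x,\qquad\phi_x=\Lambda_n(x)/n-1/L,$$

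with the sum taken over the ring. Then

$$\mathcal LX_0^2=2X_0\sum_x\mu_x\nabla^2\phi_x+\sum_x\rho_x\phi_x^2.$$

By translation invariance $\mathbb E\rho_x=1$, so the last term has expectation $\sum\phi_x^2\le1/n$. The first term has expectation

$$2n^{-2}\,\mathbb E\big[\mu_0(X_n-2X_0+X_{-n})\big]\le4N\,\mathbb E\mu_0/n.$$

Integrating in time gives $\langle X_0^2\rangle\le t(1+4Nm)/n$. Since $|h_0-\bar h-X_0|\le Nn$, we obtain $\xi\le C(Mt)^{1/3}$. ∎

If $M$ were bounded, Eq. (12) would give the one-loop scaling up to constants. The step restriction does not allow this.

**Theorem 2.** *In the steady state, $m\ge c\sqrt{\ln L}$.*

*Proof.* Let $S(k)=L^{-1}\langle|\sum_xh_xe^{ikx}|^2\rangle$ for the nonzero wave numbers $k\in(-\pi,\pi]$ of the ring. Parseval's identity gives

$$\frac1L\sum_kk^2S(k)\le\frac{\pi^2}4\langle u_0^2\rangle\le C,\qquad\langle Y_n^2\rangle=\frac1L\sum_k|\hat\psi_n(k)|^2S(k). \tag{13}$$

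We have $|\hat\psi_n(k)|\le n(1-\cos2nk)\le2n\min(n^2k^2,1)$. Summing over $n=1,2,4,\dots$ yields $\sum_nn^{-4}|\hat\psi_n(k)|^2\le Ck^2$, and hence

$$\sum_nn^{-4}\langle Y_n^2\rangle\le C.$$

By Lemma 2, each such $n$ between $\sqrt{200M}$ and $L/6$ contributes at least $(400M)^{-2}$ to this sum. Either $M\ge\sqrt L$, or there are at least $c\ln L$ of these values. In both cases $M\ge c\sqrt{\ln L}$, and the claim follows for large $L$. ∎

In particular, the distribution of hopping distances cannot have an exponential tail uniformly in $L$.

These results already exclude Eq. (3) with $\alpha<1$. Choose $q$ with $q(1-\alpha)>2$. Markov's inequality in Eq. (9) then makes $m$ bounded. Lemma 2 with $n=\lfloor L/6\rfloor$ and $t\ge n^3$ gives $G_1(2n)\ge cn$, which contradicts Eq. (3).

The same argument covers the competitive model of Ref. [8], where a fraction $p<1$ of the particles sticks at the column of incidence. There a column is blocked if a neighbor is lower by at least $N$, and the rates are $1+(1-p)\nabla^2\mu$. The facets have steps of size at least $N$. The proofs of Lemma 2 and Eq. (9) are unchanged, so that model cannot satisfy Eq. (3) with $\alpha<1$ uniformly in time either.

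## IV. Upper bound on the diffusion length

Equation (9) uses only geometry, and allows $\mu\sim s^2$ on a mound of height $s$. We now use the dynamics to reduce this to order $s$ on average, up to logarithms. Set

$$\ell=\ln L,\qquad\Gamma_q=\max_{r\ge1}r^{1-q}G_q(r).$$

**Theorem 3.** *For $q\ge1$ and $1\le t\le\infty$,*

$$M\le C\,\ell^{3q+2}\,(1+\Gamma_q). \tag{14}$$

The proof follows the depth of the nearby valleys below the local mean height. Diffusion fills those valleys, so a large $\mu$ gives the depth a negative drift, which only the noise can balance.

### A. Drift of the valley depth

Let $R$ run over the powers of 2, from the smallest one $R_0\ge\ell^3$ to the smallest one that is at least $NL/2$. There are at most $C\ell$ values, all below $NL$. For each of them put $\theta=1/R$ and $\lambda=\theta/\ell$.

Let $K(y)\propto1/\cosh\lambda y$ be normalized on $\mathbb Z$. It is comparable to $\lambda e^{-\lambda|y|}$ and satisfies

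$$e^{-\lambda}\le\frac{K(y+1)}{K(y)}\le e^\lambda,\qquad K(y+1)K(y-1)\ge e^{-\lambda^2}K(y)^2,\qquad\nabla^2K\le2\lambda^2K. \tag{15}$$

Write $K[f]=\sum_{y\in\mathbb Z}K(y)f_y$, and similarly for other weights. Define

$$F=-\theta^{-1}\ln K[e^{-\theta h}],\qquad P(y)=K(y)e^{-\theta(h_y-F)},\qquad D=K[h]-F.$$

Then $P$ is a probability distribution. The depth $D$ depends only on the steps, is nonnegative by Jensen's inequality, and vanishes on a flat surface.

Let $y$ be blocked. By Lemma 1 and Eq. (15), the two ratios $P(y\pm1)/P(y)$ have product at least $e^{-\lambda^2}$. The one on the side of the neighbor lower by $N$ is some $A\ge e^{\theta-\lambda}\ge1$. Since $\lambda\le\theta/4$, their sum is at least

$$A+A^{-1}-\lambda^2\ge2+(\theta-\lambda)^2-\lambda^2\ge2+\theta^2/2.$$

Thus $\nabla^2P\ge\theta^2P/2$ wherever $\mu>0$. Summing by parts on $\mathbb Z$, as in Eq. (7), gives

$$P[\rho]\ge1+\tfrac12\theta^2P[\mu],\qquad K[\rho]\le1+2\lambda^2K[\mu]. \tag{16}$$

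Let $\bar K_y$ and $\bar P_y$ be the sums of $K$ and $P$ over the periodic images of column $y$. Each is a probability distribution on the ring whose neighboring values differ by a factor of at most $e^{2N\theta}$. Since $R<NL$, each stays within a factor $e$ of its maximum on at least $R/(2N)$ columns. Hence $\bar K_y,\bar P_y\le C\theta$.

Growth of column $y$ raises $K[h]$ by $\bar K_y$. It raises $F$ by

$$-\theta^{-1}\ln\big[1-(1-e^{-\theta})\bar P_y\big],$$

which lies between $(1-\theta/2)\bar P_y$ and $\bar P_y$. The resulting change $\delta_y$ of $D$ therefore obeys $|\delta_y|\le1$ and

$$\delta_y+\delta_y^2\le(1+C\theta)\bar K_y-(1-C\theta)\bar P_y. \tag{17}$$

For a threshold $T_R\ge0$, to be chosen below, define

$$w(D)=\min(1,e^{D-T_R}),\qquad\Phi(D)=\int_0^Dw(s)\,ds.$$

Because $0\le(\ln w)'\le1$, we have, for either sign of $\delta$ with $|\delta|\le1$,

$$\Phi(D+\delta)-\Phi(D)\le w(D)(e^\delta-1)\le w(D)(\delta+\delta^2).$$

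Since $\theta\le\ell^{-3}$ is small, Eqs. (16) and (17) imply

$$\mathcal L\Phi(D)\le w(D)\Big(C\theta+4\lambda^2K[\mu]-\tfrac14\theta^2P[\mu]\Big).$$

By Eq. (8), $\langle\mathcal L\Phi(D)\rangle\ge0$. Also $\langle w(D)K[\mu]\rangle\le m$, so

$$\langle w(D)P[\mu]\rangle\le CR\,\langle w(D)\rangle+16m/\ell^2.$$

Let $D^x$ and $P^x$ be defined with the kernel $K^x(y)=K(y-x)$. Translation invariance puts the last inequality in the form

$$\Big\langle\mu_0\sum_{x\in\mathbb Z}w(D^x)P^x(0)\Big\rangle\le CR\,\langle w(D)\rangle+16m/\ell^2. \tag{18}$$

### B. Choice of the scale

We show that, in every configuration, the sum over $x$ in Eq. (18) is at least $c$ for some $R$. Define the height of the local mound or valley by

$$H(\epsilon)=\max\big\{|h_y-h_0|:\ y\in\mathbb Z,\ |h_y-h_0|\ge\epsilon|y|\big\}.$$

Then $H(\epsilon)\le NL/2$, and

$$|h_y-h_0|\le H(\epsilon)+\epsilon|y|\quad\text{for all }y. \tag{19}$$

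Put $H=H(1/(2\ell))$, and take the smallest $R$ in our list with $R\ge H$. Fix $|x|\le1/\lambda$. Equation (19) gives $\theta|h_y-h_0|\le1+\lambda|y|/2$. Hence $K^x[e^{-\theta(h-h_0)}]\le C$, and $P^x(0)\ge c\lambda$.

For $R=R_0$ we choose $T_R=0$, so that $w=1$.

If $R>R_0$, then $H>R/2$, and there is a column $y_*$ with $|y_*|\le2/\lambda$ and $|h_{y_*}-h_0|=H$. One of the columns $0$ and $y_*$ differs from $K^x[h]$ by more than $R/4$. By the step restriction, the variable $v_y=\theta(h_y-K^x[h])$ then has $|v_y|>1/8$ on at least $R/(8N)$ columns, all within distance $4/\lambda$ of $x$. Using $K^x[v]=0$ and $e^{-v}-1+v\ge0$, we find

$$e^{\theta D^x}=1+K^x[e^{-v}-1+v]\ge1+c\lambda R=1+c/\ell.$$

So $D^x\ge c_1R/\ell$, with $c_1>0$ depending only on $N$. For $R>R_0$ we choose $T_R=c_1R/\ell$, and again $w(D^x)=1$.

In both cases, the terms with $|x|\le1/\lambda$ contribute at least $c$ to the sum. Adding Eq. (18) over all $R$ gives

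$$cm\le C\sum_RR\,\langle w(D)\rangle+Cm/\ell.$$

For large $L$ the last term is absorbed on the left, leaving

$$m\le C\sum_RR\,\langle w(D)\rangle. \tag{20}$$

### C. Reduction to height differences

Put $H'=H(\ell^{-3})$. Equation (19) and the exponential decay of $K$ give

$$K[h]-h_0\le H'+\ell^{-3}K[|y|]\le H'+CR/\ell^2,$$

$$h_0-F\le H'+R\ln K[e^{\lambda|y|/\ell^2}]\le H'+CR/\ell^2.$$

For $R>R_0$ and large $L$, it follows that $D\le2H'+T_R/4$. If $H'\le T_R/8$, then $w(D)\le e^{-T_R/2}\le e^{-c\ell^2}$. Otherwise $R<8\ell H'/c_1$. Summing the geometric series in Eq. (20), we obtain

$$m\le C\ell^3+C\ell\,\langle H'\rangle. \tag{21}$$

Suppose that $s<H'\le2s$ for some $s\ge1$. Some column with $|y|\le2s\ell^3$ then has $|h_y-h_0|>s$. By the step restriction, at least $s/(2N)$ columns between $0$ and $y$ differ from $h_0$ by more than $s/2$. Therefore

$$\frac s{2N}\Big(\frac s2\Big)^q\,{\rm Prob}(s<H'\le2s)\le2\sum_{1\le r\le2s\ell^3}G_q(r)\le2(2s\ell^3)^q\,\Gamma_q.$$

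Thus $s\,{\rm Prob}(s<H'\le2s)\le C\ell^{3q}\Gamma_q$. Summing over the at most $C\ell$ relevant values $s=1,2,4,\dots$ gives $\langle H'\rangle\le1+C\ell^{3q+1}\Gamma_q$. Substitution in Eq. (21) proves Theorem 3. ∎

## V. Scaling exponents in one-dimensional substrates

In the steady state, Theorem 1 gives $\xi M\ge cL$. Together with Theorem 3, this proves Eq. (4). The consequences for the exponents are as follows.

**Theorem 4.** *(a) For $1\le t\le\infty$,*

$$1+\xi\ge c\,(\ln L)^{-5/2}\min\{L^{1/2},t^{1/4}\}. \tag{22}$$

*Hence the exponents, whenever they exist, obey $1/2\le\alpha\le1$ and $1/4\le\beta\le1/2$.*

*(b) Let $q\ge2$ and $0\le a\le1$. Suppose that the steady states on an unbounded sequence of lattices satisfy $G_q(r)\le L^{o(1)}r^{qa}$, uniformly in $r\ge1$. Then*

$$a\ge\frac q{q+1}. \tag{23}$$

*(c) If the steady state is self-affine in the sense of Eq. (3), then $\alpha=1$.*

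*Proof.* (a) Since $\Gamma_1\le2\xi$, Theorem 3 gives $M\le C\ell^5(1+\xi)$. Inserting this in the lower bound of Eq. (12) yields Eq. (22). For $\beta$, take $t$ to be a small positive power of $L$. The upper bounds on the exponents are contained in Eq. (12).

(b) The identity $\xi^2=(2L)^{-1}\sum_{r=1}^LG_2(r)$ and Jensen's inequality give $\xi\le L^{a+o(1)}$. By periodicity, the maximum defining $\Gamma_q$ is attained at some $r\le L$. Hence

$$\Gamma_q\le L^{\max\{0,\,1-q(1-a)\}+o(1)}.$$

Equation (4) now requires $a+\max\{0,1-q(1-a)\}\ge1$. So either $a=1$ or $(q+1)(1-a)\le1$, and both give Eq. (23).

(c) Let $q\to\infty$ in (b), and use $\alpha\le1$. ∎

Normal scaling of the second moment alone thus requires $\alpha\ge2/3$. Any $\alpha<1$ is incompatible with normal scaling of the moments of order $q>\alpha/(1-\alpha)$, even when logarithmic corrections are allowed. For the values discussed in Sec. I:

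| Proposed $\alpha$ | Origin | Eq. (3) must fail for |
|---|---|---|
| 0.94 | central estimate of Ref. [8] | $q\ge16$ |
| 0.96 | upper error bar of Ref. [8] | $q\ge25$ |
| 0.9694 | two-loop value [3] | $q\ge32$ |

Theorem 1 also provides a test that needs no high moments. If $\xi\sim L^\alpha$ in the steady state, then

$$M\ge c\,L^{1-\alpha}. \tag{24}$$

Conversely, suppose that $M$ grows more slowly than any power of $L$ in the steady state, and more slowly than any power of $t$ in the growth regime. Equation (12) then gives exactly

$$\alpha=1,\qquad\beta=1/3,\qquad z=3. \tag{25}$$

An asymptotic exponent $\alpha=0.94$ would therefore require the mean-square diffusion length to diverge at least as $L^{0.06}$.

None of this conflicts with the measured data. The factor $L^{0.06}$ is only about 1.5 at $L=1024$. Moreover, Eq. (13) forbids a pure one-loop spectrum $S(k)\sim k^{-3}$ on all scales, so corrections must be present even if $\alpha=1$. As an illustration only, a width proportional to $L/\sqrt{\ln L}$ would have an effective exponent near $0.93$ at that size.

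## VI. Summary and conclusion

We derived exact inequalities relating the width, the diffusion length and the height-difference moments of the one-dimensional CRSOS model. They hold for every maximum step height and for both diffusion rules. They show that the surface is rough, with $\alpha\ge1/2$, and that the diffusion length diverges with the lattice size. They also rule out the accepted description of the model as a self-affine surface with $\alpha$ slightly below 1.

Two possibilities remain. Either the one-loop value $\alpha=1$ is exact, or $\alpha<1$ and the model has both a power-law divergent diffusion length and anomalous scaling or multiscaling. We have not determined which one occurs. In neither case do the estimates of Ref. [8] describe a self-affine state with a reduced roughness exponent. The results concern the lattice models in $d=1$, and do not question the expansion of Ref. [3] near $d=4$.

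Measuring the mean-square hopping distance as a function of $L$, and comparing it with Eq. (24), would be a direct numerical way to separate the two possibilities.
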